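\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\bx}{box}

\title{Explicit box-Delaunay graphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short deterministic proof of Tomon's theorem that, for all $n$, some 2-dimensional poset on $n$ elements has a Hasse diagram of independence number $n\exp(-\Omega(\sqrt{\log n}))$. The poset is the intersection of two lexicographic orders. It provides an explicit set of $n$ points whose box-Delaunay graph has chromatic number $\exp(\Omega(\sqrt{\log n}))$.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set in the plane. Two points of $P$ are adjacent in the \emph{box-Delaunay graph} $D_{\bx}(P)$ if some axis-parallel rectangle meets $P$ in exactly these two points. With disks in place of rectangles, one gets the classical Delaunay graph, which is planar and so has an independent set of linear size. Even, Lotker, Ron, and Smorodinsky \cite{ELRS} used this fact to find conflict-free colorings with few colors. They, and also Har-Peled and Smorodinsky \cite{HS}, asked whether such large independent sets exist for rectangles too.

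Write $\alpha(G)$ and $\chi(G)$ for the independence number and the chromatic number of a graph $G$; logarithms are to base 2. Chen, Pach, Szegedy, and Tardos \cite{CPST} gave a negative answer using $n$ uniformly random points of a square. For such points, Jin, Kwan, and Lichev \cite{JKL} showed that $\alpha(D_{\bx}(P))$ is typically of order $n\log\log n/\log n$. In the other direction, Keller \cite{Keller} recently proved that $\chi(D_{\bx}(P))\leq \exp(O(\log n/\log\log n))$ for all $n$-point sets. The strongest known examples come from a randomized construction of Tomon \cite{Tomon}. We give a simpler proof of his result, which makes the point set explicit.

\begin{theorem}\label{thm:points}
There is an absolute constant $c>0$ such that for every positive integer $n$, the box-Delaunay graph $G$ of some explicit set of $n$ points in the plane has
$$\alpha(G)\leq n2^{-c\sqrt{\log n}}\quad\text{and}\quad \chi(G)\geq 2^{c\sqrt{\log n}}.$$
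\end{theorem}

As in \cite{Tomon}, only the edges of positive slope are needed. The \emph{Hasse diagram} of a poset is the graph on its elements whose edges are the pairs $p\prec q$ with no element strictly between them. The Hasse diagram of a permutation $\pi$ is that of the set $P_\pi$ of points $(i,\pi(i))$, ordered coordinatewise; posets of this form are called \emph{2-dimensional}. An edge of this diagram spans a rectangle with no third point of $P_\pi$, so it is also an edge of $D_{\bx}(P_\pi)$.

Hasse diagrams of general posets can have independence number $O(n^{3/4})$, as shown by Suk and Tomon \cite{SukTomon}. In dimension two, K\v{r}\'i\v{z} and Ne\v{s}et\v{r}il \cite{KN} proved that the chromatic number is unbounded (see also \cite{Damasdi}), while the examples with independence number $o(n)$ in \cite{CPST,JKL,Tomon} are all random. The next theorem is the main result of \cite{Tomon}, again in explicit form. It implies Theorem~\ref{thm:points} by taking $P=P_\pi$.

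\begin{theorem}\label{thm:perm}
There is an absolute constant $c>0$ such that for every positive integer $n$, the Hasse diagram $G$ of some explicit permutation of $n$ elements has
$$\alpha(G)\leq n2^{-c\sqrt{\log n}}\quad\text{and}\quad \chi(G)\geq 2^{c\sqrt{\log n}}.$$
As $n\to\infty$, one can take $c=\sqrt2-o(1)$.
\end{theorem}

For comparison, the calculation in \cite{Tomon} gives $c=1/\sqrt{2}-o(1)$. From that paper we take the idea of covering the permutation by $k$ levels of \emph{slices}, each a union of two antichains. There, a point chooses its antichain at each level by a random bit. One then estimates, conditioning level by level, the probability that a given set is independent, and applies a union bound. Here, we replace each point by $2^k$ incomparable copies, one for every string of $k$ bits. The permutation is then given by a single formula, and a count of prefixes replaces the whole probabilistic analysis.

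A related graph appears in \cite[Section 3]{TomonGeom}, in the study of intersection graphs of boxes in $\mathbb{R}^3$. It also has labeled grid points as vertices and edges along grid lines, but a $k$-dimensional grid carries $k$ labels there, and $2^k$ labels here. Reading digits in opposite orders is the idea behind the van der Corput point set, and our way of counting prefixes is familiar from the inductive proof of the Sauer--Shelah lemma.

\section{Explicit permutations with large chromatic number}

This section contains the proof of Theorem~\ref{thm:perm}. Since $\chi(G)\geq n/\alpha(G)$, it is enough to bound the independence number. Let $n\geq 2$, and let $k$ be the largest positive integer with $n_0:=2^{k(k+1)/2}\leq n$. Put $m_j=2^{j-1}$ for $1\leq j<k$, and $m_k=2^{k-1}\lceil n/n_0\rceil$. Writing $[m]=\{1,\dots,m\}$, define
$$Q=[m_1]\times\dots\times[m_k]\quad\text{and}\quad V=Q\times\{0,1\}^k.$$
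Then $|V|=2^k|Q|=n_0\lceil n/n_0\rceil$ lies between $n$ and $2n$. We view $(u,a)\in V$ as a grid point $u$ with a label $a$. The plan is to order $V$ so that an independent set can use, on average, at most $k+1$ of the $2^k$ labels at each grid point.

\medskip

\noindent
\textbf{The two orders.} For $(u,a)\in V$, let
\begin{align*}
X(u,a)&=(u_k,u_{k-1},\dots,u_1,\,-a_1,-a_2,\dots,-a_k),\\
Y(u,a)&=(a_1,-u_1,\,a_2,-u_2,\,\dots,\,a_k,-u_k).
\end{align*}
We compare sequences lexicographically, that is, by the first entry in which they differ. Thus $X$ and $Y$ define two linear orders on $V$. Write $p\prec q$ if $X(p)<X(q)$ and $Y(p)<Y(q)$, and let $H$ be the Hasse diagram of $(V,\prec)$. Figure~\ref{fig:example} shows a small example.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.3]
  \foreach \x in {0,4,8,12}{
    \fill[black!8] (\x-0.35,-0.6) rectangle (\x+3.35,15.6);
  }
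  \node at (1.5,-1.6) {\small $(1,1)$};
  \node at (5.5,-1.6) {\small $(2,1)$};
  \node at (9.5,-1.6) {\small $(1,2)$};
  \node at (13.5,-1.6) {\small $(2,2)$};
  \draw (2,7) -- (4,11) -- (3,5) -- (5,9) -- cycle;
  \draw (10,6) -- (12,10) -- (11,4) -- (13,8) -- cycle;
  \draw[dashed] (1,13) -- (8,14);
  \draw[dashed] (3,5) -- (10,6);
  \draw[dashed] (5,9) -- (12,10);
  \draw[dashed] (7,1) -- (14,2);
  \foreach \x/\y in {0/15,1/13,2/7,3/5,4/11,5/9,6/3,7/1,8/14,9/12,10/6,11/4,12/10,13/8,14/2,15/0}{
    \fill (\x,\y) circle (0.25);
  }
\end{tikzpicture}
\end{center}
\caption{The construction on the grid $[2]\times[2]$, plotted by $X$-rank and $Y$-rank. Each gray strip is a grid point $u$, with labels $11,10,01,00$ from left to right. The edges given by Lemma~\ref{lem:edges} are solid for $j=1$ and dashed for $j=2$.}
\label{fig:example}
\end{figure}

For $j\in[k]$, a \emph{level-$j$ slice} is a subset of $V$ obtained by fixing $u_i$ for all $i\neq j$ and $a_i$ for all $i<j$.

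\begin{lemma}\label{lem:edges}
Let $p=(u,a)$ and $q=(v,b)$ lie in the same level-$j$ slice. If $u_j<v_j$, $a_j=0$ and $b_j=1$, then $pq$ is an edge of $H$.
\end{lemma}

\begin{proof}
Let $K$ be the slice. When comparing elements of $K$, we may erase the entries that are constant on $K$. This turns $X(u,a)$ and $Y(u,a)$ into
$$(u_j,-a_j,-a_{j+1},\dots,-a_k)\quad\text{and}\quad(a_j,-u_j,a_{j+1},\dots,a_k).$$
The first entries show that $p\prec q$. If the bit $a_j$ is fixed and erased as well, then the two sequences are negatives of each other, so they define opposite orders. Hence $K$ is a union of two antichains, and it contains no chain of three elements.

Now $K$ is defined by fixing the first $k-j$ entries of $X$ and the first $2j-2$ entries of $Y$. The sequences with a given prefix form an interval in the lexicographic order, so any $r\in V$ with $p\prec r\prec q$ would lie in $K$. Therefore, there is no such $r$.
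\end{proof}

\begin{lemma}\label{lem:count}
Every independent set $I$ of $H$ has at most $(k+1)|Q|$ elements.
\end{lemma}

\begin{proof}
For $0\leq j\leq k$, consider the set of prefixes
$$I_j=\{(u,a_1,\dots,a_j):(u,a)\in I\}.$$
As $I_0\subseteq Q$ and $I_k=I$, it suffices to prove that $|I_j|-|I_{j-1}|\leq |Q|$ for each $j\in[k]$. Say that $z\in I_{j-1}$ \emph{splits} if both $(z,0)$ and $(z,1)$ belong to $I_j$. Exactly $|I_j|-|I_{j-1}|$ elements split.

Suppose that $z$ and $z'$ both split and differ only in the coordinate $u_j$, which is smaller in $z$. Then $I$ has an element starting with $(z,0)$ and an element starting with $(z',1)$. These are adjacent by Lemma~\ref{lem:edges}, a contradiction. So an element that splits is determined by its coordinates other than $u_j$, and these can be chosen in $2^{j-1}|Q|/m_j\leq |Q|$ ways.
\end{proof}

To finish, let $W$ consist of the first $n$ elements of $V$ in the $X$-order. Let $\pi$ be the permutation of $[n]$ that sends the $X$-rank of each element in $W$ to its $Y$-rank in $W$. The Hasse diagram $G$ of $\pi$ can be identified with that of $(W,\prec)$, which contains every edge of $H[W]$. Thus
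$$\alpha(G)\leq\alpha(H)\leq (k+1)|Q|\leq \frac{2(k+1)}{2^k}\,n.$$
Put $s=\sqrt{2\log n}$. The choice of $k$ gives $k(k+1)\leq s^2<(k+1)(k+2)$, so $s-2<k<s$, and
$$\alpha(G)\leq 8(s+1)2^{-s}n=n2^{-(\sqrt2-o(1))\sqrt{\log n}}.$$
This proves the theorem for all sufficiently large $n$. For the finitely many remaining $n\geq2$, take the identity permutation and decrease $c$ if necessary: its Hasse diagram is a path, with independence number $\lceil n/2\rceil<n$. The case $n=1$ is trivial, so the proof of Theorem~\ref{thm:perm} is complete.

\section*{AI declaration}
This note, including its proofs, was written by the AI model Claude.

\end{document}
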